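# Integrable chains from quantum algebras: a three-particle test and a classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quantum algebras and one-particle realizations for which the coalgebra construction turns every function of the generators into a completely integrable $N$-particle Hamiltonian are determined. This property is shown to hold for all $N$ as soon as it holds for $N=2$ and $N=3$, while $N=2$ alone is not enough. For faithful realizations it is equivalent to the existence of an abelian sub-bialgebra of codimension one, or of a central sub-bialgebra of codimension at most three. When it fails, a cubic Hamiltonian without a complete set of meromorphic integrals is constructed. Constants of motion are given for both integrable classes, and the long-range factors of the first class are found to be exponential, trigonometric or rational. All deformations of the Heisenberg–Weyl, oscillator and $sl(2,\mathbb R)$ coalgebras pass the test. A deformed Heisenberg–Weyl chain with two extra generators passes it for two particles and fails for every larger number.

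## 1 Introduction

A Poisson coproduct turns a one-particle Hamiltonian into a Hamiltonian for any number of particles, and it turns Casimir functions into constants of motion [1, 2]. Ballesteros and Herranz [3] used this mechanism to obtain long-range oscillator chains from the Heisenberg–Weyl algebra $h_3$, the oscillator algebra $h_4$, the algebra $sl(2,\mathbb R)$, and one quantum deformation of each. The Hamiltonian in their construction is an arbitrary function of the generators, and complete integrability is stated there for any coalgebra with a Casimir and a one-particle realization. It was later found that such chains can have $2N-3$ common integrals [4], whose Poisson algebras are still being studied [5].

The general statement needs a restriction. Ballesteros and Blasco [6] obtained counting conditions that are necessary for the Casimirs to supply enough integrals (see also [7]). These conditions are not sufficient: the two-photon algebra $h_6$ satisfies them and falls one integral short [8]. A hierarchy of algebras extending $h_6$ is studied in [9]. A count of Casimirs does not decide whether integrals of another kind exist, and to our knowledge no necessary and sufficient condition has been given. The aim of this paper is to give one for all finite-dimensional Poisson–Lie groups. We work in the real analytic category.

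In section 2 we fix the notation and find the exact number of commuting integrals that a chain guarantees for all its Hamiltonians. The lower bound is classical. The upper bound combines a scaling argument with the methods of Ziglin and Yoshida [10, 11, 12].

Section 3 contains the main result, which reduces integrability for all $N$ to the cases $N=2,3$ and identifies the coalgebras that pass this test. Two alternatives appear, and both have precedents. Lie algebras with coadjoint orbits of dimension at most two were classified in [13, 14]. The same two alternatives were found for multiplicative Nambu–Poisson tensors of order greater than two [15, 16], by an argument that also applies to bivectors of rank two on a whole group. Here the rank is known only on products of two or three points of the one-particle images, and a different argument is needed.

The integrals provided by section 3 are local. In section 4 we derive global formulas under explicit hypotheses, together with a normal form for the long-range interaction. Section 5 deals with oscillator chains, including those of [3], and shows that three particles are really needed. Two auxiliary lemmas are proved in the appendix.

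## 2 From coalgebras to collective Hamiltonians

Let $K$ be a connected Lie group with Lie algebra $\mathfrak k$ and multiplicative Poisson tensor $\pi$. Its functions form a Poisson coalgebra with $(\Delta f)(g,h)=f(gh)$. The *generators* are analytic functions $X_1,\dots,X_l$ whose differentials span every cotangent space. In the examples of [3], $K=\mathbb R^l$ and the coproduct is the group law.

Let $b(g)\in\Lambda^2\mathfrak k$ be the right translate of $\pi(g)$ to the unit, and put $b^L(g)=\mathrm{Ad}_g^{-1}b(g)$. Multiplicativity means that

$$b(gh)=b(g)+\mathrm{Ad}_g\,b(h). \tag{2.1}$$

The derivative of $b$ at the unit is a cocycle $\delta:\mathfrak k\to\Lambda^2\mathfrak k$. Superscripts $R$ and $L$ on elements of $\mathfrak k$ or its tensor powers denote right and left invariant fields. From (2.1),

$$x^Rb=\delta(x)+\mathrm{ad}_xb,\qquad x^Lb^L=\delta(x)-\mathrm{ad}_xb^L,\qquad \mathcal L_{x^R}\pi=\delta(x)^R,\qquad \mathcal L_{x^L}\pi=\delta(x)^L. \tag{2.2}$$

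The transposes of $\delta$ and of the bracket of $\mathfrak k$ make $\mathfrak g=\mathfrak k^*$ a Lie bialgebra [17]. The non-deformed coalgebra of $\mathfrak g$ corresponds to the abelian group $K=\mathfrak g^*$.

A *one-particle realization* is a Poisson map from a connected symplectic surface $\Sigma$ to $K$. The sites may carry different parameters, such as the frequencies in [3]. We therefore fix an analytic family of realizations

$$\mu:Y=\Omega\times\Sigma\to K,$$

where the parameter manifold $\Omega$ is connected and may be a point. We write $S=\mu(Y)$ and assume that $b$ does not vanish identically on $S$. Any $N$ members $\mu_1,\dots,\mu_N$ of the family define a *chain*, that is, the Poisson map

$$\mu^{(N)}=\mu_1\mu_2\cdots\mu_N:\Sigma^N\to K.$$

For a function $\mathcal H$ on $K$ we put $H^{(N)}=\mathcal H\circ\mu^{(N)}$, and similarly $X_a^{(N)}=X_a\circ\mu^{(N)}$.

An integral is *universal* if it commutes with every $H^{(N)}$. Let $\rho$ be the rank of $d\mu^{(N)}$ at a point, and let $2r$ be the rank of the matrix $\{X_a^{(N)},X_b^{(N)}\}$, which is also the rank of $b\circ\mu^{(N)}$. The point is *regular* if both ranks are maximal. Regular points form a dense open set.

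We say that $H^{(N)}$ is *completely integrable at* $\zeta$ if it has $N$ functionally independent meromorphic integrals in involution on a connected neighbourhood of $\zeta$. The Hamiltonian itself may be one of them. This is a real restriction when $\zeta$ is an equilibrium, and its failure at one point excludes global analytic or meromorphic integrability.

**Theorem 1.** *Let $\zeta\in\Sigma^N$ be a point with ranks $\rho$ and $2r$.*

*(i) If $\zeta$ is regular, there are $2N-\rho$ independent universal integrals near $\zeta$, of which $N-r$ are in involution. For $r\ge1$, every $H^{(N)}$ has $N-r+1$ independent integrals in involution near $\zeta$.*

*(ii) If $r\geq2$, there is a cubic polynomial $\mathcal H$ in the generators such that $H^{(N)}$ has at most $N-r+1$ independent meromorphic integrals in involution on any connected neighbourhood of $\zeta$.*

*Proof.* (i) The image of a small neighbourhood of $\zeta$ is a Poisson submanifold of dimension $\rho$ and constant rank $2r$. Pull back its Darboux coordinates, which consist of $r$ canonical pairs and $\rho-2r$ Casimirs. By the Darboux and Carathéodory–Jacobi–Lie theorems [18], they extend to canonical coordinates $(Q_j,P_j)$ in which $\mu^{(N)}$ depends only on $Q_1,\dots,Q_r,P_1,\dots,P_{\rho-r}$.

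The $P_j$ with $j>r$ and the $Q_j$ with $j>\rho-r$ are then universal integrals. To $P_{r+1},\dots,P_N$ we add $H^{(N)}$ if it depends on the first $r$ pairs, and $P_1$ otherwise.

(ii) Choose affine combinations $\xi_j,\eta_j$ $(j\le r)$ of the $X_a^{(N)}$ that vanish at $\zeta$ and have canonical brackets at $\zeta$. Take

$$H^{(N)}=H_0(\xi,\eta),\qquad H_0(Q,P)=\frac12\sum_{j=1}^rP_j^2+\frac13Q_1^3+\frac12Q_1\sum_{j=2}^r\lambda_jQ_j^2, \tag{2.3}$$

with the constants $\lambda_j$ of Lemma A.2. There are canonical coordinates centred at $\zeta$ in which $\xi_j-Q_j$ and $\eta_j-P_j$ vanish to second order.

For $j\le r$, give $Q_j$ weight 4 and $P_j$ weight 6. Give all other coordinates weight 5. The bracket is homogeneous of weight $-10$. Quadratic terms have weight at least 8, so the part of lowest weight of $H^{(N)}$ is $H_0(Q,P)$.

Suppose that $F_1,\dots,F_m$ are independent meromorphic integrals in involution. By Lemma A.1 we may assume that their parts of lowest weight $F_i^\circ$ are independent. These are rational functions that commute with each other and with $H_0$.

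Apply Lemma A.2 at fixed values of the coordinates with $j>r$. It shows that each $dF_i^\circ$ lies in the span of $dH_0$ and the $dQ_j,dP_j$ with $j>r$. An isotropic subspace of this span has dimension at most $N-r+1$, so $m\le N-r+1$. ∎

The proof of (ii) is unchanged if we add to $\mathcal H$ any function that vanishes to fourth order at $\mu^{(N)}(\zeta)$.

## 3 Integrable chains from arbitrary coalgebras

### 3.1 The three-particle test

Since $\Sigma$ is a surface, $b(\mu(y))$ is decomposable. On the dense open subset of $Y$ where it is non-zero, it defines a plane $R(y)\subset\mathfrak k$. This is the tangent plane of the realization, right translated to the unit. The left translate is $L(y)=\mathrm{Ad}_{\mu(y)}^{-1}R(y)$.

**Theorem 2.** *The following statements are equivalent.*

*(a) For $N=2$ and for $N=3$ there is a non-empty open subset of $Y^N$ at each point of which $H^{(N)}$ is completely integrable for every cubic polynomial $\mathcal H$.*

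*(b) For every $N$ and all values of the parameters, the chain has $N-1$ independent universal integrals in involution near each regular point, and every $H^{(N)}$ is completely integrable there.*

*(c) The family is of at least one of the following types.*

- *Line type: there is an $\mathrm{Ad}_S$-invariant line $\mathfrak e\subset\mathfrak k$ contained in all the planes $R(y)$.*
- *Space type: there is an $\mathrm{Ad}_S$-invariant subspace $\mathfrak u\subset\mathfrak k$, of dimension at most three, containing all the planes $R(y)$.*

*Proof.* If (c) holds, (2.1) shows that $b\circ\mu^{(N)}$ takes values in $\mathfrak e\wedge\mathfrak k$ or in $\Lambda^2\mathfrak u$. Hence $r\le1$, and (b) follows from Theorem 1(i). Clearly (b) implies (a).

Assume (a). By Theorem 1(ii), $b\wedge b$ vanishes on the products coming from open subsets of $Y^2$ and $Y^3$. By analyticity it vanishes on all products of two or three elements of $S$. For $g_j=\mu(y_j)$ put

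$$\beta_1=b^L(g_1),\qquad \beta_2=b(g_2),\qquad \beta_3=\mathrm{Ad}_{g_2}b(g_3).$$

By (2.1), the bivectors $\beta_1+\beta_2$, $\beta_2+\beta_3$ and $\beta_1+\beta_2+\beta_3$ are conjugate to $b(g_1g_2)$, $b(g_2g_3)$ and $b(g_1g_2g_3)$. Their squares vanish, and so do the squares of the $\beta_j$. Therefore $\beta_i\wedge\beta_j=0$ for all $i,j$. This means that any two of the planes

$$L(y_1),\qquad R(y_2),\qquad \mathrm{Ad}_{g_2}R(y_3) \tag{3.1}$$

have a line in common.

Suppose first that $L(y_1)=R(y_2)$ wherever both are defined. Then all these planes coincide with one plane $\mathfrak u$. It is invariant because $\mathrm{Ad}_{\mu(y)}L(y)=R(y)$, so (c) holds.

Otherwise $L(y_1)\neq R(y_2)$ on a dense open subset $O\subset Y^2$. On $O$ we define the line and the three-dimensional space

$$\ell(y_1,y_2)=L(y_1)\cap R(y_2),\qquad V(y_1,y_2)=L(y_1)+R(y_2).$$

A plane that meets both $L(y_1)$ and $R(y_2)$ either contains $\ell$ or lies in $V$. So the three planes (3.1) share a line, or they span at most three dimensions.

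Each alternative is the vanishing of a set of minors, analytic on all of $Y^3$. The first says that the map $x\mapsto(x\wedge\beta_j)_j$ is not injective. The second says that the map $(\mathfrak k^*)^3\to\mathfrak k$ given by contraction with the $\beta_j$ has rank at most three. A connected analytic manifold is not the union of two proper analytic subsets, so one alternative holds identically.

In the first case, compute the common line from the first two planes in (3.1) and then from the last two. We get

$$\ell(y_1,y_2)=\mathrm{Ad}_{g_2}\,\ell(y_2,y_3) \tag{3.2}$$

whenever both pairs lie in $O$. The right side does not involve $y_1$, so $\ell$ is generically independent of its first argument. The left side does not involve $y_3$, so $\ell$ is generically independent of its second argument. Thus $\ell(y,y')=\ell(y'',y')=\ell(y'',y''')$ for generic quadruples, and $\ell$ is a constant line $\mathfrak e$. It lies in the planes $R(y)$ and is invariant by (3.2). Both properties extend from generic $y$ by continuity.

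In the second case we get $V(y_1,y_2)=\mathrm{Ad}_{g_2}V(y_2,y_3)$. The same reasoning shows that $V$ is a constant invariant space $\mathfrak u$ containing all the planes. ∎

In particular, if (c) fails, then for $N=2$ or $N=3$ a non-integrable Hamiltonian (2.3) exists at every point of a dense open subset of $Y^N$.

### 3.2 The Lie bialgebras that pass the test

We call the family *faithful* if no non-zero matrix element of a finite-dimensional representation of $K$ vanishes on the images of all the chains. This excludes relations among the generators that would hold for every $N$ and all parameters.

**Theorem 3.** *Suppose that the Lie bialgebra $\mathfrak g$ has*

- *an abelian sub-bialgebra of codimension one, or*
- *a central sub-bialgebra of codimension at most three.*

*Then every family of one-particle realizations satisfies (a), (b) and (c). Conversely, if one faithful family satisfies them, then $\mathfrak g$ has such a sub-bialgebra.*

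*Proof.* A subspace of $\mathfrak k$ is an ideal if and only if its annihilator $\mathfrak a\subset\mathfrak g$ is mapped into $\Lambda^2\mathfrak a$ by the cocommutator. For a line $\mathfrak e$, the annihilator is abelian if and only if $\delta(\mathfrak k)\subset\mathfrak e\wedge\mathfrak k$. For a subspace $\mathfrak u$, it is central if and only if $\delta(\mathfrak k)\subset\Lambda^2\mathfrak u$.

The hypothesis therefore says that $\delta(\mathfrak k)\subset W$, where $W=\mathfrak e\wedge\mathfrak k$ for a one-dimensional ideal $\mathfrak e$, or $W=\Lambda^2\mathfrak u$ for an ideal $\mathfrak u$ of dimension at most three. Since $K$ is connected, (2.2) gives $b(K)\subset W$, and (c) follows.

Conversely, let a faithful family satisfy (c). The matrix elements of $\mathrm{Ad}$ that measure the non-invariance of $\mathfrak e$ or $\mathfrak u$ vanish on all chains, hence on $K$. So this subspace is an ideal. The components of $b$ modulo $W$ also vanish on all chains, and they are matrix elements of the affine representation defined by (2.1). Thus $b(K)\subset W$ and $\delta(\mathfrak k)\subset W$. ∎

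Either condition forces the coadjoint orbits of $\mathfrak g$ to have dimension at most two. Hence, for $h_6$ and for every semisimple algebra of dimension greater than three, no Lie bialgebra structure has a faithful family that passes the test.

## 4 Constants of motion of the integrable chains

Let $\Gamma$ be the subgroup generated by $S$. Let $\mathfrak k_\Gamma$ be the set of velocities at the unit of smooth curves contained in $\Gamma$. It is an $\mathrm{Ad}_\Gamma$-invariant subspace that contains every $R(y)$. Differentiating along these curves gives two facts:

- $\mathrm{ad}\,\mathfrak k_\Gamma$ preserves every $\mathrm{Ad}_\Gamma$-invariant subspace, so $\mathfrak k_\Gamma$ is a subalgebra;
- $\delta(\mathfrak k_\Gamma)$ lies in the span of $b(\Gamma)$.

We now give explicit integrals for both types. For chains outside the hypotheses stated below we claim only the local integrals of Theorem 2.

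### 4.1 Chains of line type

Let $\mathfrak e=\mathbb RE$. Where $b\ne0$, a realization is a local diffeomorphism onto a symplectic leaf, and both $E^R$ and $E^L$ are tangent to that leaf. By (2.2), $\delta(E)$ lies in $\Lambda^2R(y)$ and in $\Lambda^2L(y)$.

If $\delta(E)\neq0$, all these planes coincide with one invariant plane. Then $\rho\le2$, and Theorem 1 gives $2N-2$ universal integrals. We consider the remaining case.

**Proposition 4.** *Let the family be of line type, with $\delta(E)=0$. Near any point where $b\neq0$, each site has canonical coordinates in which $\mu_i=\exp(pE)\gamma_i(q)$. Define $u_i$ by $\mathrm{Ad}_{\gamma_i(q)}E=E/u_i(q)$. Then every $H^{(N)}$ is a function of $q_1,\dots,q_N$ and*

$$\mathcal P=\sum_{i=1}^N\frac{p_i}{u_1(q_1)\cdots u_{i-1}(q_{i-1})}. \tag{4.1}$$

*The nearest-neighbour functions*

$$I_i=q_{i+1}-\int\frac{dq_i}{u_i(q_i)},\qquad i=1,\dots,N-1, \tag{4.2}$$

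*are independent universal integrals in involution. Moreover, there is a real constant $\kappa$, the same for all sites, such that*

$$u_i'''=\kappa\,u_i'. \tag{4.3}$$

*Proof.* By (2.2), $E^R$ induces a nowhere vanishing symplectic vector field on the site. We choose canonical coordinates in which it is $\partial_p$, and this gives the form of $\mu_i$. Moving all the exponentials to the left gives

$$\mu^{(N)}=\exp(\mathcal PE)\,\gamma_1(q_1)\cdots\gamma_N(q_N).$$

The $I_i$ depend only on the positions, are independent, and commute with $\mathcal P$. It remains to prove (4.3).

On $\bar{\mathfrak k}=\mathfrak k_\Gamma/\mathfrak e$ define a linear form $\psi$ and an endomorphism $D$ by $[x,E]=\psi(x)E$ and $\delta(x)=Dx\wedge E$. The cocycle identity for $\delta$ becomes

$$D[x,x']=[Dx,x']+[x,Dx']+\psi(x)Dx'-\psi(x')Dx. \tag{4.4}$$

We claim that $\psi D^2=\kappa\psi$ for some $\kappa$. This is a form of Lie's theorem on Lie algebras acting on a line.

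Put $\psi_n=\psi D^n$ and $w_n(x,x')=\psi_n([x,x'])$. Then $w_0=0$, and (4.4) gives

$$w_{n+1}=w_n(D\,\cdot,\cdot)+w_n(\cdot,D\,\cdot)+\psi_0\wedge\psi_{n+1}.$$

Thus $w_1=\psi_0\wedge\psi_1$ and $w_2=2\psi_0\wedge\psi_2$. By induction, $w_n$ is a combination with positive coefficients of all the $\psi_a\wedge\psi_{n-a}$ with $0\le a<n-a$.

Let $m$ be the first index for which $\psi_m=\sum_{j<m}c_j\psi_j$. Then $w_m=\sum_{j<m}c_jw_j$. If $m\ge3$, the term $\psi_1\wedge\psi_{m-1}$ occurs on the left and not on the right, which is impossible. If $m=2$, the identity gives $2c_1=c_1$, so $\psi_2=c_0\psi_0$. For $m\le1$ the claim is immediate.

Now drop the site index and let $x(q)$ be the class of $\gamma'\gamma^{-1}$ in $\bar{\mathfrak k}$. Since the realization is a Poisson map, $b(\gamma)=x\wedge E$. By (2.2), $dx/dq=Dx+\psi(x)x$. The definition of $u$ gives $u'=-u\psi(x)$. Hence $Z=ux$ satisfies $Z'=DZ$ and $u'=-\psi(Z)$. Therefore $u'''=-\psi(D^2Z)=\kappa u'$. ∎

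The forms $dq_i$ and $dq_i/u_i$ are defined intrinsically wherever $b\ne0$. So the $I_i$ are global when $\Sigma=\mathbb R^2$ and $b$ has no zeros on the sites. By (4.3), $u_i$ is a constant plus two exponentials, a constant plus a sinusoid, or a polynomial of degree at most two. In particular, the integrals (4.2) are elementary in these coordinates.

All three signs of $\kappa$ occur. Take generators $A,B,T$ with $B>0$ and

$$\Delta A=A\otimes1+B\otimes A,\qquad \Delta B=B\otimes B,\qquad \Delta T=T\otimes1+B\otimes T,$$

$$\{B,A\}=BT,\qquad \{T,A\}=\tfrac12T^2+\tfrac12\kappa(B^2-1),\qquad \{B,T\}=0.$$

This is a Poisson–Lie structure on a three-dimensional group (these are classified in [19]). The functions $A=p$, $B=1/u$, $T=-u'/u$ realize it whenever $u'^2-2uu''+\kappa u^2=\kappa$. For $\kappa=1,0,-1$ we may take

$$u=\cosh a+\sinh a\cosh q,\qquad u=(1+aq)^2,\qquad u=\cosh a+\sinh a\cos q,$$

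on an interval where $u>0$.

### 4.2 Chains of space type

If $\dim\mathfrak u\le3$, then $\rho\le3$. So for any $N$ the Hamiltonians depend on at most three independent collective variables, and there are at least $2N-3$ local universal integrals.

Assume that every site is *curved*, meaning that $R(y)$ is not constant along it. The planes then span $\mathfrak u$ and $\dim\mathfrak u=3$. Since $\mathfrak u\subset\mathfrak k_\Gamma$, it is a subalgebra with $\delta(\mathfrak u)\subset\Lambda^2\mathfrak u$. In particular $\mathfrak u^*$ is a three-dimensional Lie algebra.

Let $U$ be the connected subgroup with Lie algebra $\mathfrak u$. The image of $\mu^{(m)}$ lies in a single coset $Uc=cU$ with $c\in\Gamma$, and this coset is a Poisson submanifold. Fix a volume form $\mathrm{vol}$ on $\mathfrak u$. On the coset define a one-form $\alpha$ and a function $\chi$ by

$$\alpha(x^R)=\mathrm{vol}(b(g)\wedge x),\qquad \chi(g)=\det(\mathrm{Ad}_g|_{\mathfrak u}).$$

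**Proposition 5.** *If all the sites are curved and $\mathfrak u^*$ is unimodular, the analytic one-forms*

$$\vartheta_m=(\mu^{(m)})^*\big(|\chi|^{-1/2}\alpha\big),\qquad m=2,\dots,N, \tag{4.5}$$

*are closed. Their primitives $C^{(m)}$ are independent universal integrals in involution, and they are global when $\Sigma=\mathbb R^2$.*

*Proof.* Closedness is a coset version of the formula for the modular field of a Poisson–Lie group [20], and we check it directly. Put

$$n(x,x')=\mathrm{vol}(\delta(x)\wedge x')-\mathrm{vol}(\delta(x')\wedge x).$$

This form vanishes exactly when $\mathfrak u^*$ is unimodular. Let $\theta=d\log|\chi|$, so that $\theta(x^R)=\theta(x^L)=\mathrm{tr}\,\mathrm{ad}_x|_{\mathfrak u}$. Define a two-form $\sigma$ by $\sigma(x^R,x'^R)=\alpha([x,x']^R)$. The same formula holds with left invariant fields. We shall use

$$\mathrm{vol}(\mathrm{ad}_xb\wedge x')=(\mathrm{tr}\,\mathrm{ad}_x)\,\mathrm{vol}(b\wedge x')-\mathrm{vol}(b\wedge[x,x']).$$

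The first relation in (2.2), with $[x^R,x'^R]=-[x,x']^R$, gives

$$d\alpha=n^R+\theta\wedge\alpha-\sigma.$$

The second relation, applied to $\chi^{-1}\alpha(x^L)=\mathrm{vol}(b^L\wedge x)$, gives

$$d\alpha=\chi\,n^L+\sigma.$$

If $n=0$, adding these identities yields $d\alpha=\frac12\theta\wedge\alpha$. So $|\chi|^{-1/2}\alpha$ is closed.

The form $\alpha$ vanishes on the symplectic leaves, so the local primitives of $|\chi|^{-1/2}\alpha$ are Casimirs of the coset. As in [1], $C^{(m)}$ commutes with all functions of $\mu^{(m)}$ and of the sites beyond $m$. Hence it commutes with every $H^{(N)}$ and with $C^{(m')}$ for $m'>m$.

For independence it suffices to show that $C^{(m)}$ depends on the $m$-th site. Suppose it does not. Then (2.1) gives $b^L(\mu^{(m-1)})\wedge x=0$ for every $x$ in every plane $R(y)$ of that site. Since the site is curved, $b(\mu^{(m-1)})$ vanishes identically. By (2.1) again, $b\circ\mu_{m-1}$ is then constant, which contradicts the curvature of site $m-1$. ∎

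If $\mathfrak u^*$ is not unimodular, its modular character $\nu\in\mathfrak u$ satisfies $\delta(\nu)=0$. Then $\nu^R$ preserves $\pi$, and Lie's integrating factor makes $\alpha/\alpha(\nu^R)$ closed. This meromorphic form can be used in (4.5) whenever its denominator does not vanish identically on the image of $\mu^{(m)}$.

## 5 Oscillator chains

### 5.1 Heisenberg–Weyl, oscillator and $sl(2,\mathbb R)$ coalgebras

Every Lie bialgebra of dimension three satisfies the hypothesis of Theorem 3, with the zero central sub-bialgebra. This covers $h_3$ and $sl(2,\mathbb R)$.

The algebra $h_4$ has brackets $\{A,A_\pm\}=\pm A_\pm$ and $\{A_-,A_+\}=M$. Since $M$ is central, its cocommutator is an invariant bivector. Invariance under $A$ leaves $c_1A_+\wedge A_-+c_2M\wedge A$. Invariance under $A_\pm$ gives $c_1\mp c_2=0$. So the cocommutator of $M$ vanishes, and $\mathbb RM$ is a central sub-bialgebra of codimension three.

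Thus every Poisson–Lie deformation of these three algebras passes the test, in every one-particle realization. The algebras $h_3$, $sl(2,\mathbb R)$ and $h_4/\mathbb RM$ are unimodular. Hence (4.5) gives $N-1$ global analytic integrals for all their deformations and all curved realizations on $\mathbb R^2$.

The two-parameter Heisenberg–Weyl chain of [3] is of line type. Its generators $A_-^{(N)}$ and $M^{(N)}$ depend only on the positions, and

$$A_+^{(N)}=\sum_{i=1}^N\Big(p_i+\lambda\omega_i\sum_{j>i}\omega_jq_j\Big)\exp\Big(z\sum_{j>i}\omega_jq_j-z\sum_{j<i}\omega_jq_j\Big).$$

In these coordinates the integrals (4.2) are

$$I_i=\frac{e^{z\omega_{i+1}q_{i+1}}-1}{z\omega_{i+1}}-\frac{1-e^{-z\omega_iq_i}}{z\omega_i}.$$

One checks directly that $\{I_i,A_+^{(N)}\}=0$. The Casimir integrals of [3] become constants as $z\to0$. The $I_i$ tend to $q_{i+1}-q_i$, so they remain independent in that limit.

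### 5.2 The two-photon coalgebra

In the realization of [8], the non-constant generators of $h_6$ are, up to additive constants,

$$\boldsymbol\lambda\cdot\mathbf q,\qquad \boldsymbol\lambda\cdot\mathbf p,\qquad \mathbf q^2,\qquad \mathbf p^2,\qquad \mathbf q\cdot\mathbf p,$$

with $\boldsymbol\lambda\neq0$. Rotate $\boldsymbol\lambda$ onto the first axis. The generators are then equivalent to $(q_1,p_1)$ together with the $sl(2,\mathbb R)$ generators of the other $N-1$ particles. So $r=2$ at regular points for every $N\geq2$. By Theorem 1(ii), the $N-1$ commuting integrals of [8], counting the Hamiltonian, are the most that can be guaranteed for this class.

### 5.3 A non-integrable deformation of the Heisenberg–Weyl chain

Take generators $M,v_0,\dots,v_3$ and write $v(s)=\sum_jv_js^j$ modulo $s^4$. Let $M$ be central and primitive, and set

$$\Delta v(s)=v(s)\otimes1+(1+zs)^M\otimes v(s),$$

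$$\{v(s),v(t)\}=F_M=(t-s)\sum_{k\ge1}\binom Mk w^{k-1},\qquad w=(1+zs)(1+zt)-1,$$

modulo $s^4$ and $t^4$. The Jacobi identity holds because the brackets depend only on $M$. The coproduct is a Poisson map because $F_{M+M'}=F_M+(1+w)^MF_{M'}$. At $z=0$ we recover the primitive coalgebra of $h_3$ with two extra central generators.

For every $z$, a one-particle realization is $M=1$, $v(s)=q+sp$. The chain has $M=N$ and

$$v^{(N)}(s)=\sum_{i=1}^N(1+zs)^{i-1}(q_i+sp_i).$$

We claim that

$$\mathrm{Pf}\,\{v_i,v_j\}=\frac{z^4}{360}\,M^2(M^2-1)(M^2-4). \tag{5.1}$$

Each $\{v_i,v_j\}$ is a polynomial in $M$ of degree at most $i+j$, divisible by $M$. So the Pfaffian has degree at most six and is divisible by $M^2$. It vanishes at $M=1,2$, because $v_3^{(1)}=v_3^{(2)}=0$. It is even in $M$, because $F_{-M}=-(1+w)^{-M}F_M$ and multiplication by $(1+zs)^{-M}$ has determinant one. At $M=3$ the brackets are

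$$\{v_0,v_1\}=3,\quad \{v_0,v_2\}=3z,\quad \{v_0,v_3\}=z^2,\quad \{v_1,v_2\}=4z^2,\quad \{v_1,v_3\}=2z^3,\quad \{v_2,v_3\}=z^4,$$

and their Pfaffian is $z^4$. This proves (5.1).

For $z=0$, every Hamiltonian of this chain is completely integrable for all $N$. For $z\neq0$ this remains true when $N=2$, but for every $N\ge3$ the cubic Hamiltonian (2.3) is not completely integrable. So integrability does depend on the deformation, and the case $N=3$ cannot be omitted from Theorem 2.

## Appendix

Give the coordinates positive integer weights. For a non-zero holomorphic germ $f$, let $f^\circ$ be its part of lowest weight and $\mathrm w(f)$ that weight. Extend both notions to quotients. Extend the weight to forms by giving each coordinate differential the weight of the coordinate. The first lemma is the weighted form of Ziglin's lemma [10].

**Lemma A.1.** *Given $m$ independent meromorphic germs, there are $m$ polynomials in them whose parts of lowest weight are independent.*

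*Proof.* The integer

$$d=\mathrm w(df_1\wedge\dots\wedge df_m)-\sum_i\mathrm w(f_i)$$

is non-negative. It vanishes exactly when the $f_i^\circ$ are independent.

If $d>0$, the rational functions $f_i^\circ$ satisfy a weighted homogeneous polynomial relation $\Phi(f^\circ)=0$. Choose one of minimal degree, and let $\mathrm w_\Phi$ be its weight. By minimality, $\partial_i\Phi(f^\circ)\ne0$ for some $i$.

Replace $f_i$ by $\Phi(f)$, whose weight exceeds $\mathrm w_\Phi$. The wedge product is multiplied by $\partial_i\Phi(f)$, whose weight is exactly $\mathrm w_\Phi-\mathrm w(f_i)$. Hence $d$ decreases, and the process ends with $d=0$. ∎

The second lemma follows the method of Yoshida [11]. We use Ziglin's theorem [10] in the following form (see also [12, section 2]). If a Hamiltonian has a meromorphic integral independent of itself near a non-equilibrium complex phase curve, then the monodromy group of the normal variational equations along that curve has a non-constant rational invariant.

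**Lemma A.2.** *Let $\tau_2,\dots,\tau_r$ be square roots of distinct primes, and put $\lambda_j=(36\tau_j^2-1)/24$. Then every rational integral of the Hamiltonian $H_0$ in (2.3) is functionally dependent on $H_0$.*

*Proof.* Consider the solution $Q_1=\varphi$, $Q_j=0$ for $j\ge2$, with $\ddot\varphi=-\varphi^2$ and energy $1/3$. The normal variational equations are $\ddot\xi_j=-\lambda_j\varphi\,\xi_j$. In the variable $t=\varphi^3$ they become

$$t(1-t)\,\xi_j''+\Big(\frac23-\frac76t\Big)\xi_j'+\frac{\lambda_j}6\,\xi_j=0. \tag{A.1}$$

The exponents are $0,\frac13$ at $t=0$, then $0,\frac12$ at $t=1$, and $\frac1{12}\pm\frac12\tau_j$ at infinity.

The monodromy group along the phase curve has finite index in that of the system (A.1). Let $G$ be the Zariski closure of the latter, and $G^\circ$ its identity component. It suffices to show that $G^\circ=SL(2,\mathbb C)^{r-1}$, since this group has a dense orbit and so no non-constant rational invariant.

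The determinants of the local monodromies are roots of unity, so $G^\circ\subset SL(2,\mathbb C)^{r-1}$. The numbers $1,\tau_2,\dots,\tau_r$ are rationally independent. Hence the powers of the monodromy at infinity put a maximal torus of $SL(2,\mathbb C)^{r-1}$ inside $G^\circ$. The Lie algebra of $G^\circ$ is then the sum of a Cartan subalgebra and some root spaces. So $G^\circ$ is a product whose factors are tori, Borel subgroups or copies of $SL(2,\mathbb C)$.

Each equation in (A.1) has irreducible monodromy. Indeed, on an invariant line the three local eigenvalues would have product one, but exactly two of them are roots of unity. This excludes a Borel factor, whose invariant line would be preserved by $G$.

If a factor were a torus, $G$ would permute its two eigenlines. The monodromy at infinity fixes each of them. So does the monodromy at $0$, which has order three. These two elements generate the monodromy group, so the equation would again be reducible. Every factor is therefore $SL(2,\mathbb C)$. ∎
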